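\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\BKL}[1]{B_{#1}^{+*}}
\newcommand{\inv}{^{-1}}
\newcommand{\lens}[1]{\Vert#1\Vert_{\sigma}}
\newcommand{\lena}[1]{\Vert#1\Vert_{A}}
\newcommand{\algline}[2]{\par\noindent\hangindent=4em\hspace{2em}\texttt{#1.}\ #2\par}
\newcommand{\alginput}[1]{\par\noindent\hspace{1em}\textbf{Input:} #1\par}

\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\title{A direct proof that braids have short sigma-definite representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fromentin and Paris that a quasi-geodesic $\sigma$-definite representative of a braid can be computed in quadratic time. A single induction in the dual braid monoid replaces all use of the braid ordering, and the length constant drops from $n^2-n-1$ to $(n-1)^2$.
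\end{abstract}

\maketitle

\section*{Introduction}

Dehornoy's left ordering of the braid group $B_n$ \cite{Dehornoy1994} rests on a fact about words: each braid can be written so that the generator $\sigma_i$ of largest index occurs with one sign only. Such a word is called \emph{$\sigma$-definite}. The early constructions of these words, whether algebraic \cite{Burckel,Dehornoy1994,Dehornoy1997} or geometric \cite{DW,FGRRW}, gave at best exponential bounds on their length. Fromentin \cite{Fromentin2011} obtained the first linear bound, $6(n-1)^2\lens\beta$, where $\lens\beta$ is the word length of the braid~$\beta$. His proof is a long syntactic study of the rotating normal form, in terms of ladders, dangerous words and walls.

Fromentin and Paris \cite{FP} then found a much simpler algorithm. It runs in quadratic time and returns a $\sigma$-definite word of length at most $(n^2-n-1)\lens\beta$, or at most $(2n-3)\lena\beta$ when the Birman--Ko--Lee generators are used. Their correctness proof imports a hard theorem, which describes the braid ordering on positive braids as a ShortLex ordering of splittings. For the classical monoid, Dehornoy \cite{Dehornoy2008} derives this theorem from Burckel's transfinite induction \cite{Burckel}. For the dual monoid, it is proved by Fromentin \cite{FromentinWO} from the results of \cite{Fromentin2011}, and by Ito \cite{Ito} with curve diagrams. Extensions of the approach of \cite{FP} to other Garside groups are studied in \cite{AP,FG}.

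Here we prove the theorem of Fromentin and Paris without that input. We obtain, in quadratic time, $\sigma$-definite words of length at most $(2n-3)\lena\beta$ in the Birman--Ko--Lee generators (Proposition~\ref{P:Main}) and at most $(n-1)^2\lens\beta\le(n^2-n-1)\lens\beta$ in the Artin generators (Proposition~\ref{P:Artin}). We assume only the Garside structure of the dual braid monoid and Artin's action on a free group. In particular, the existence of $\sigma$-definite representatives is not assumed; it is proved again along the way.

The outline of the algorithm comes from \cite{Fromentin2011,FP}. One writes the braid as $\delta_n^{-t}u$ with $u$ positive, splits $u$, and distributes the factors $\delta_n\inv$ among the pieces; if this fails, one tries the inverse braid. The whole difficulty is to show that, after a failure, the braid can be written without $\sigma_{n-1}\inv$. Our new step, Proposition~\ref{P:Key}, does this by an induction with two cases. Instead of pushing particular negative words through a normal form, as in \cite{Fromentin2011}, we keep track of a whole subgroup that the part already read can absorb. This subgroup is specified by one integer.

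Section~\ref{S:Dual} collects what we need about the dual braid monoid. Sections~\ref{S:Splitting} and~\ref{S:Garside} describe two standard subroutines, the splitting and the Garside quotient. Section~\ref{S:Sign} contains the induction, and Section~\ref{S:Algo} assembles the algorithm. In Section~\ref{S:Artin} we translate its output into Artin generators, so the classical monoid is never used.

\section{Dual braid monoid}
\label{S:Dual}

Let $\Sigma_n=\{\sigma_1,\dots,\sigma_{n-1}\}$ be the set of Artin generators of $B_n$, $n\ge2$, and regard $B_{n-1}$ as a subgroup of $B_n$. As in \cite{FP}, the number of strands is fixed in all time estimates. For $i\le j$, let $B_{[i,j]}$ be the subgroup generated by $\sigma_i,\dots,\sigma_{j-1}$, and put
\[
\delta_{i,j}=\sigma_i\sigma_{i+1}\cdots\sigma_{j-1},\qquad \delta_n=\delta_{1,n}.
\]
Thus $B_{[i,i]}$ and $\delta_{i,i}$ are trivial. For $i<j$, the braid relations give
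\begin{equation}
\label{E:Shift}
\delta_{i,j}\,\sigma_k=\sigma_{k+1}\,\delta_{i,j}\quad(i\le k\le j-2),
\qquad\text{hence}\qquad
B_{[i+1,j]}\,\delta_{i,j}=\delta_{i,j}\,B_{[i,j-1]}.
\end{equation}

\begin{defi}
The \emph{Birman--Ko--Lee generators} are the braids
\begin{equation}
\label{E:Generator}
a_{i,j}=\delta_{i,j}\,\delta_{i,j-1}\inv=\delta_{i+1,j}\inv\,\delta_{i,j}\qquad(i<j),
\end{equation}
the two expressions being equal by \eqref{E:Shift}. We put $A_n=\{a_{i,j}\mid 1\le i<j\le n\}$. The \emph{dual braid monoid} $\BKL n$ is the submonoid of $B_n$ generated by $A_n$, and $\BKL{[r,n]}$ is the submonoid generated by the $a_{i,j}$ with $r\le i<j\le n$.
\end{defi}

An \emph{$S$-word} is a word on $S\cup S\inv$; it is \emph{positive} if all its letters lie in $S$. Since $\sigma_i=a_{i,i+1}$, every $\Sigma_n$-word is an $A_n$-word. Inside a word, $\delta_n$ stands for $\sigma_1\cdots\sigma_{n-1}$.

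\begin{defi}
$(i)$ An $A_n$-word is \emph{$\sigma$-definite} if it is empty, or if its letters $a_{i,j}^{\pm1}$ with the largest value of $j$ all have the same exponent. For $\Sigma_n$-words this is the usual notion.

$(ii)$ We write $\lens\beta$ (resp.\ $\lena\beta$) for the least length of a $\Sigma_N$-word (resp.\ an $A_N$-word) representing $\beta$, where $N$ is arbitrary. Clearly $\lena\beta\le\lens\beta$.
\end{defi}

Each $a_{i,j}$ has exponent sum $1$. So all positive words representing an element $u$ of $\BKL n$ have the same length $|u|$, namely the exponent sum of $u$. Our algorithms store $u$ as any such word. We say that $x\in\BKL n$ \emph{right divides} $u$ if $ux\inv\in\BKL n$. The following facts are quoted in the conventions of \cite[Section~1]{Fromentin2011}.

\begin{prop}[\cite{BKL}]
\label{P:BKL}
$(i)$ The monoid $\BKL n$ is presented by the relations
\begin{align*}
a_{i,j}\,a_{k,l}&=a_{k,l}\,a_{i,j}&&\text{for $i<j<k<l$ or $k<i<j<l$},\\
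a_{i,j}\,a_{j,k}&=a_{j,k}\,a_{i,k}=a_{i,k}\,a_{i,j}&&\text{for $i<j<k$}.
\end{align*}

$(ii)$ Any two elements of $\BKL n$ have an \emph{lcm}, that is, a common left multiple that right divides all their common left multiples. Every braid of $B_n$ has the form $gh\inv$ with $g,h\in\BKL n$. The left divisors and the right divisors of $\delta_n$ form the same finite set, which contains $A_n$.

$(iii)$ The automorphism $\phi_n(x)=\delta_n\,x\,\delta_n\inv$ permutes $A_n$ by adding $1$ to both indices modulo~$n$. That is, $\phi_n(a_{i,j})=a_{i+1,j+1}$ for $j<n$, and $\phi_n(a_{i,n})=a_{1,i+1}$.
\end{prop}

The only computation we need is a special case of word reversing \cite{DP}.

\begin{lemm}
\label{L:Division}
Let $d$ be a divisor of $\delta_n$ and let $u\in\BKL n$. In time $O(|u|)$, one can decide whether $d$ right divides $u$ and, if it does, compute $ud\inv$.
\end{lemm}

\begin{proof}
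If $u=1$, the answer is yes exactly when $d=1$. Otherwise write $u=u'a$ with $a\in A_n$, and let $d'a=cd$ be the lcm of $a$ and $d$. It divides $\delta_n$, hence so does $d'$. Now $d$ right divides $u$ if and only if $d'$ right divides $u'$, and then $ud\inv=(u'{d'}\inv)\,c$. The pair $(d',c)$ is read from a finite table, so one pass through $u$ suffices.
\end{proof}

\section{The $\phi_n$-splitting}
\label{S:Splitting}

In this section $n\ge3$. We recall the splitting of \cite{Fromentin2011}, which is modelled on that of \cite{Dehornoy2008}. Call an element of $\BKL n$ \emph{tail-free} if no letter of $A_{n-1}$ right divides it.

\begin{lemm}
\label{L:Tail}
Each $u\in\BKL n$ has a unique decomposition $u=\rho(u)\,\tau(u)$ with $\rho(u)$ tail-free and $\tau(u)\in\BKL{n-1}$. In particular, $\rho(uh)=\rho(u)$ and $\tau(uh)=\tau(u)h$ for $h\in\BKL{n-1}$.
\end{lemm}

\begin{proof}
For existence, remove letters of $A_{n-1}$ from the right as long as possible. For uniqueness, let $u=vw=v'w'$ be two decompositions, and let $cw=c'w'$ be the lcm of $w$ and $w'$ in $\BKL n$. It right divides a common left multiple of $w$ and $w'$ taken in $\BKL{n-1}$. The defining relations preserve the set of indices occurring in a word, so $c$ and $c'$ lie in $\BKL{n-1}$. The lcm also right divides $u$, so $c$ right divides $v$ and $c'$ right divides $v'$. Hence $c=c'=1$ and $w=w'$.
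\end{proof}

\begin{defi}
\label{D:Splitting}
For $v\in\BKL n$, put $\theta(v)=\rho(\phi_n\inv(v))$. With $u\in\BKL n$ we associate the braids $v_k=\theta^k(\rho(u))$ for $k\ge0$, and the braids $w_k\in\BKL{n-1}$ defined by
\[
u=v_0\,w_0,\qquad \phi_n\inv(v_{k-1})=v_k\,w_k\quad(k\ge1).
\]
The sequence $(\dots,w_1,w_0)$ is the \emph{$\phi_n$-splitting} of $u$, and $v_k$ is its \emph{$k$th remainder}.
\end{defi}

\begin{algo}\label{A:Splitting}
The first $t+1$ entries of the splitting, and the remainder.
\alginput{An element $u$ of $\BKL n$ and an integer $t\ge0$}
\algline{1}{Put $v=u$.}
\algline{2}{For $k=0,\dots,t$ do}
\algline{3}{\quad Put $w_k=1$. If $k>0$, replace $v$ by $\phi_n\inv(v)$.}
\algline{4}{\quad While some $a\in A_{n-1}$ right divides $v$, replace $(v,w_k)$ by $(va\inv,aw_k)$.}
\algline{5}{Return $(v,w_t,\dots,w_0)$.}
\end{algo}

\begin{prop}
\label{P:Splitting}
Algorithm~\ref{A:Splitting} returns $(v_t,w_t,\dots,w_0)$ in time $O((|u|+t)^2)$. We have $|v_t|+|w_t|+\dots+|w_0|=|u|$ and
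\begin{equation}
\label{E:Splitting}
\delta_n^{-t}\,u=v_t\cdot w_t\,\delta_n\inv\,w_{t-1}\,\delta_n\inv\cdots w_1\,\delta_n\inv\,w_0.
\end{equation}
\end{prop}

\begin{proof}
The output is correct by Lemma~\ref{L:Tail}, and the lengths add up because $\phi_n$ preserves length. There are at most $|u|$ removals and $t$ rotations, each costing $O(|u|)$ by Lemma~\ref{L:Division}. Equation \eqref{E:Splitting} follows by applying $\delta_n\inv v_{k-1}=v_kw_k\,\delta_n\inv$ for $k=1,\dots,t$.
\end{proof}

\section{Garside quotient}
\label{S:Garside}

For $\beta\in B_n$, let $d_n(\beta)$ be the least $t\ge0$ such that $\delta_n^t\beta\in\BKL n$.

\begin{algo}\label{A:Quotient}
The expression $\beta=\delta_n^{-t}u$ with $t=d_n(\beta)$.
\alginput{An $A_n$-word of length $\ell$, with $q$ negative letters, representing $\beta$}
\algline{1}{Replace each negative letter $a\inv$ by $\delta_n\inv$ followed by a positive word for $\delta_na\inv$.}
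\algline{2}{Using $x\,\delta_n\inv=\delta_n\inv\phi_n(x)$, rewrite the result as $\delta_n^{-t}u$ with $t=q$ and $u$ positive.}
\algline{3}{While $t>0$ and $\delta_n$ right divides $u$, replace $(t,u)$ by $(t-1,\phi_n\inv(u\delta_n\inv))$.}
\algline{4}{Return $(t,u)$.}
\end{algo}

\begin{prop}
\label{P:Quotient}
Algorithm~\ref{A:Quotient} runs in time $O(\ell^2)$. Its output satisfies $\beta=\delta_n^{-t}u$, $t=d_n(\beta)\le q$ and $|u|\le(n-1)\ell$.
\end{prop}

\begin{proof}
After Line 2 we have $\beta=\delta_n^{-t}u$ and $|u|\le(n-1)\ell$. Line 3 preserves both properties, since $\phi_n\inv(u\delta_n\inv)=\delta_n\inv u$. It stops exactly when $t=0$ or $\delta_n\inv u\notin\BKL n$, that is, when $t=d_n(\beta)$. It makes at most $q$ divisions, each costing $O(\ell)$.
\end{proof}

The next lemma lets us discard an unused strand. The braid $z$ in its proof is one of the separators of \cite{FromentinWO}.

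\begin{lemm}
\label{L:Descent}
Let $n\ge3$ and $\beta\in B_{n-1}$. If $\beta=\delta_n^{-t}u$ with $t\ge0$ and $u\in\BKL n$, then $\beta=\delta_{n-1}^{-t}\,\tau(u)$. In particular, $d_{n-1}(\beta)\le d_n(\beta)$.
\end{lemm}

\begin{proof}
Put $z=\delta_n^t\delta_{n-1}^{-t}$. From $a_{1,n}=\delta_n\delta_{n-1}\inv$ we get $z=\phi_n^{t-1}(a_{1,n})\cdots\phi_n(a_{1,n})\,a_{1,n}$. No defining relation applies to $\phi_n(a_{1,n})\,a_{1,n}=a_{1,2}\,a_{1,n}$, hence none applies to its images under powers of $\phi_n$. So this is the only positive word representing $z$, and $z$ is tail-free. Write $\delta_{n-1}^t\beta=gh\inv$ with $g,h\in\BKL{n-1}$. Then $uh=zg$, and Lemma~\ref{L:Tail} gives $\tau(u)h=g$.
\end{proof}

\section{The sign of a quotient}
\label{S:Sign}

Let $n\ge3$. If $t\ge1$ and $v_t=1$, then \eqref{E:Splitting} is a $\sigma$-definite expression of $\delta_n^{-t}u$, in which $\sigma_{n-1}$ occurs only negatively. We now show that, if $v_t\ne1$, then $\delta_n^{-t}u$ can be written without $\sigma_{n-1}\inv$.

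\begin{defi}
Let $P$ be the submonoid of $B_n$ generated by $B_{n-1}$ and $\sigma_{n-1}$. For $1\le r\le n-1$, put
\[
P_r=\{\gamma\in B_n\mid B_{[r+1,n]}\,\gamma\subseteq P\}.
\]
\end{defi}

By \eqref{E:Generator}, $P$ contains $\BKL n$. It is immediate from the definition that
\[
P_1\subseteq\dots\subseteq P_{n-1}=P
\qquad\text{and}\qquad
B_{[r+1,n]}\,P_r=P_r.
\]
The following lemma describes the effect of one letter. The commutation in $(i)$ also underlies the ladders of \cite{Fromentin2011}.

\begin{lemm}
\label{L:Letter}
Let $1\le r\le n-1$ and $a_{i,j}\in A_n$.

$(i)$ If $j\le r$, then $a_{i,j}$ right divides $a_{i,j}\,y$ for every $y\in\BKL{[r,n]}$.

$(ii)$ If $j>r$, then $a_{i,j}\,P_r\subseteq P_{\min(i,r)}$.

$(iii)$ If $j>r$, then $\delta_n\inv a_{1,j}\,P_r\subseteq P_{j-1}$.
\end{lemm}

\begin{proof}
$(i)$ Let $a_{k,l}$ be a letter of $y$, so that $k\ge j$. If $k>j$, it commutes with $a_{i,j}$. If $k=j$, then $a_{i,j}\,a_{j,l}=a_{i,l}\,a_{i,j}$. Thus $a_{i,j}$ can be moved past every letter of $y$.

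$(ii)$ If $i>r$, then $a_{i,j}\in B_{[r+1,n]}$ and we are done. Assume $i\le r$. By \eqref{E:Generator} we have $a_{i,j}=\delta_{i+1,j}\inv\,\delta_{i,n}\,\delta_{j,n}\inv$. The first factor lies in $B_{[i+1,n]}$ and the last one in $B_{[r+1,n]}$. So \eqref{E:Shift} gives
\[
B_{[i+1,n]}\,a_{i,j}\,P_r=B_{[i+1,n]}\,\delta_{i,n}\,P_r=\delta_{i,n}\,B_{[i,n-1]}\,P_r\subseteq P.
\]

$(iii)$ By \eqref{E:Generator} we have $\delta_n\inv a_{1,j}=\delta_{j,n}\inv\,\delta_{1,j-1}\inv$. The braid $\delta_{1,j-1}$ lies in $B_{n-1}$ and commutes with $B_{[j,n]}$, and $B_{[j,n]}$ is contained in $B_{[r+1,n]}$. Hence
\[
B_{[j,n]}\,\delta_n\inv a_{1,j}\,P_r=\delta_{1,j-1}\inv\,B_{[j,n]}\,P_r=\delta_{1,j-1}\inv\,P_r\subseteq P.\qedhere
\]
\end{proof}

We read a tail-free braid from right to left. In the next statement, $x$ is the part still unread and $y$ is the part read since the last rotation.

\begin{prop}
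\label{P:Key}
Let $t\ge0$, $2\le r\le n-1$, $x\in\BKL n$ and $y\in\BKL{[r,n]}$. If $xy$ is tail-free and $\theta^t(xy)\ne1$, then $\delta_n^{-t}\,x\,P_r\subseteq P$.
\end{prop}

\begin{proof}
We use induction on $|x|$. For $t=0$ the claim holds because $x\in P$ and $P_r\subseteq P$. Assume $t\ge1$. Since $r\ge2$, the braid $\phi_n\inv(y)$ lies in $\BKL{n-1}$, so $\theta(xy)=\theta(x)$ by Lemma~\ref{L:Tail}. In particular $x\ne1$, as $\theta(1)=1$. Write
\[
x=x'\,a_{i,j}\qquad\text{with $x'\in\BKL n$ and $i$ as large as possible.}
\]
We have $j>r$. Indeed, otherwise $a_{i,j}$ would belong to $A_{n-1}$ and, by Lemma~\ref{L:Letter}$(i)$, would right divide the tail-free braid $xy$.

\emph{Case $i\ge2$.} Put $r'=\min(i,r)\ge2$. Then $a_{i,j}\,y\in\BKL{[r',n]}$, so the induction hypothesis applies to $(t,r',x',a_{i,j}\,y)$. With Lemma~\ref{L:Letter}$(ii)$ it gives
\[
\delta_n^{-t}\,x\,P_r\subseteq\delta_n^{-t}\,x'\,P_{r'}\subseteq P.
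\]

\emph{Case $i=1$.} By the choice of $i$, no letter of $\phi_n(A_{n-1})$ right divides $x$. So $\phi_n\inv(x)$ is tail-free, and
\[
\theta(xy)=\theta(x)=\phi_n\inv(x)=\phi_n\inv(x')\,a_{j-1,n}.
\]
As $2\le r\le j-1\le n-1$, the induction hypothesis applies to $(t-1,j-1,\phi_n\inv(x'),a_{j-1,n})$. With Lemma~\ref{L:Letter}$(iii)$ it gives
\[
\delta_n^{-t}\,x\,P_r=\delta_n^{-(t-1)}\,\phi_n\inv(x')\cdot\delta_n\inv a_{1,j}\,P_r
\subseteq\delta_n^{-(t-1)}\,\phi_n\inv(x')\,P_{j-1}\subseteq P.\qedhere
\]
\end{proof}

\begin{coro}
\label{C:Sign}
If the $t$th remainder of $u\in\BKL n$ is nontrivial, then $\delta_n^{-t}u\in P$.
\end{coro}

\begin{proof}
Take $r=n-1$, $x=\rho(u)$ and $y=1$, and note that $\tau(u)\in P=P_{n-1}$.
\end{proof}

\begin{exam}
For $n=4$ and $u=a_{1,3}\,a_{2,4}$, we find $v_0=u$, $v_1=a_{2,4}$ and $v_2=1$. Accordingly, $\delta_4\inv u=\sigma_1\inv\sigma_2\,\sigma_3\,\sigma_2^{-2}$ lies in $P$, whereas \eqref{E:Splitting} gives $\delta_4^{-2}u=a_{1,3}\,\delta_4\inv a_{1,3}\,\delta_4\inv$.
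\end{exam}

We also need Dehornoy's acyclicity property \cite{Dehornoy1994}. For completeness we include Larue's proof \cite{Larue}, written in a convenient basis.

\begin{lemm}
\label{L:Acyclic}
We have $P\cap P\inv=B_{n-1}$.
\end{lemm}

\begin{proof}
It suffices to show that a $\Sigma_n$-word containing $\sigma_{n-1}$ but not $\sigma_{n-1}\inv$ represents a nontrivial braid. Consider Artin's action on the free group with basis $f_1,\dots,f_n$, where $f_i$ is the product of the first $i$ standard generators and $f_0=1$. The generator $\sigma_i$ sends $f_i$ to $f_{i+1}f_i\inv f_{i-1}$ and fixes the other $f_j$. Let $S$ be the set of elements whose reduced word begins with $f_n$.

The group $B_{n-1}$ fixes $f_n$ and preserves the free factor $\langle f_1,\dots,f_{n-1}\rangle$, so it preserves $S$. Now apply $\sigma_{n-1}$ to a reduced word in $S$, and let $g$ be its longest prefix without $f_{n-1}^{\pm1}$. No letter $f_{n-1}^{\pm1}$ cancels in the image, because the nontrivial word between two consecutive opposite occurrences is merely conjugated. So the reduced image begins with the reduced form of $g$, $gf_n$ or $gf_{n-2}\inv$, and it lies in $S$.

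Finally, $B_{n-1}$ fixes $f_{n-1}$, and $\sigma_{n-1}$ sends $f_{n-1}$ into $S$. Hence a word of the above kind sends $f_{n-1}$ into $S$, although $f_{n-1}\notin S$.
\end{proof}

\section{The main algorithm}
\label{S:Algo}

\begin{algo}\label{A:Main}
A $\sigma$-definite $A_n$-word for a given braid.
\alginput{An $A_n$-word of length $\ell$ representing $\beta$}
\algline{1}{For $e=\pm1$, use Algorithm~\ref{A:Quotient} to write $\beta^e=\delta_n^{-t_e}u_e$.}
\algline{2}{If $t_e=0$ for some $e$, return $(u_e)^e$.}
\algline{3}{For $e=\pm1$, apply Algorithm~\ref{A:Splitting} to $u=u_e$ and $t=t_e$. If $v_t=1$, return the word $(w_t\,\delta_n\inv\cdots w_1\,\delta_n\inv\,w_0)^e$.}
\algline{4}{Restart on $n-1$ strands with the word $\delta_{n-1}^{-t_1}\,\tau(u_1)$.}
\end{algo}

\begin{prop}
\label{P:Main}
In time $O(\ell^2)$, Algorithm~\ref{A:Main} returns a $\sigma$-definite $A_n$-word that represents $\beta$ and has length at most $(2n-3)\lena\beta$.
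\end{prop}

\begin{proof}
A word returned at Line 2 or Line 3 is visibly $\sigma$-definite, and it represents $\beta$ by Line 1 and \eqref{E:Splitting}. On two strands the algorithm returns at Line 2, since $\beta$ is a power of $\sigma_1$. If it reaches Line 4, then both $\beta$ and $\beta\inv$ lie in $P$ by Corollary~\ref{C:Sign}. So $\beta\in B_{n-1}$ by Lemma~\ref{L:Acyclic}, and the new word represents $\beta$ by Lemma~\ref{L:Descent}.

By Propositions~\ref{P:Splitting} and~\ref{P:Quotient}, one pass takes quadratic time and hands on a word of linear length. There are fewer than $n$ passes, so the total time is $O(\ell^2)$.

Suppose that the algorithm returns on $m+1\le n$ strands, with sign $e$. Put $t=t_e$ and $L=|u_e|$. Choose a word of length $\lena\beta$ for $\beta^e$, say an $A_N$-word with $N\ge n$, having $p$ positive and $q$ negative letters. Lemma~\ref{L:Descent} and Proposition~\ref{P:Quotient} give $t=d_{m+1}(\beta^e)\le d_N(\beta^e)\le q$, and likewise $t_{-e}\le p$. Comparing exponent sums in $\beta^e=\delta_{m+1}^{-t}u_e$ gives $L=p-q+mt$. Thus
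\begin{equation}
\label{E:Count}
t\le q,\qquad t_{-e}\le p,\qquad L\le p+(m-1)q.
\end{equation}
The output has length $L+mt\le p+(2m-1)q\le(2n-3)(p+q)$.
\end{proof}

\section{Artin generators}
\label{S:Artin}

The \emph{expansion} of an $A_n$-word is the $\Sigma_n$-word obtained by replacing each $a_{i,j}$ by $\delta_{i,j}\,\delta_{i,j-1}\inv$, which has length $2(j-i)-1$. Expansion preserves $\sigma$-definiteness, but applied directly it may exceed the announced bound by a factor close to $2$. We recover this factor by trying a second word, in which the indices have been rotated by half a turn.

\begin{lemm}
\label{L:Expansion}
Let $m\ge2$ and $t\ge1$, and let $w_0,\dots,w_t$ be positive $A_m$-words of total length $L$. From $W=w_t\,\delta_{m+1}\inv\cdots w_1\,\delta_{m+1}\inv\,w_0$ one can compute in linear time an equivalent $\sigma$-definite $\Sigma_{m+1}$-word of length at most
\[
(m-1)L+\tfrac32mt+\tfrac12m(m-1).
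\]
\end{lemm}

\begin{proof}
Put $c=\lfloor m/2\rfloor$ and $g=\delta_m^c$. We have $\delta_m\inv\sigma_m\delta_m=\sigma_{m-1}\inv\sigma_m\sigma_{m-1}$, and $\delta_m\inv\sigma_k\delta_m=\sigma_{k-1}$ for $2\le k<m$. Applying these $c$ times and using $\delta_{m+1}=\delta_m\sigma_m$, we find
\[
g\inv\delta_{m+1}\,g=\delta_m\,z\inv\sigma_m\,z,\qquad\text{where } z=\sigma_{m-1}\sigma_{m-2}\cdots\sigma_{m-c}.
\]
Call the right-hand word $D$; its length is $m+2c\le2m$. Then $W$ is equivalent to
\[
W'=g\cdot\phi_m^{-c}(w_t)\,D\inv\cdots\phi_m^{-c}(w_1)\,D\inv\,\phi_m^{-c}(w_0)\cdot g\inv.
\]
In the expansions of $W$ and $W'$, the top generator $\sigma_m$ occurs only negatively.

Let $a_{i,j}\in A_m$ and $\phi_m^{-c}(a_{i,j})=a_{i',j'}$. If $i\le c<j$, then $j'-i'=m-(j-i)$. Otherwise $j'-i'=j-i\le m/2$. In both cases the expansions of these two letters have total length at most $2m-2$. Hence the expansions of $W$ and $W'$ have total length at most $(2m-2)L+3mt+m(m-1)$. Take the shorter one.
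\end{proof}

We can now conclude. Note that $(n-1)^2\le n^2-n-1$ for all $n\ge2$, so the following statement contains the main result of \cite{FP}.

\begin{prop}
\label{P:Artin}
Given a $\Sigma_n$-word of length $\ell$ representing a braid $\beta$, one can compute in time $O(\ell^2)$ a $\sigma$-definite $\Sigma_n$-word that represents $\beta$ and has length at most
\[
(n-1)^2\lena\beta\le(n-1)^2\lens\beta.
\]
\end{prop}

\begin{proof}
Run Algorithm~\ref{A:Main}, and keep the notation of the proof of Proposition~\ref{P:Main}. As $m\le n-1$, it is enough to obtain a word of length at most $m^2(p+q)$.

If the algorithm returns at Line 2, expand its output. Here $t=0$, so $L=p-q$, and the expansion has length at most $(2m-1)L\le m^2(p+q)$.

If it returns at Line 3, then $m\ge2$, $t\ge1$ and $t_{-e}\ge1$. In particular $p\ge1$ by \eqref{E:Count}. Apply Lemma~\ref{L:Expansion} to $w_t\,\delta_{m+1}\inv\cdots w_1\,\delta_{m+1}\inv\,w_0$, and invert the result if $e=-1$. By \eqref{E:Count} and $p\ge1$, the length is at most
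\[
\Bigl(m-1+\tfrac12m(m-1)\Bigr)p+\Bigl((m-1)^2+\tfrac32m\Bigr)q.
\]
For $m\ge2$, both coefficients are at most $m^2$.
\end{proof}

\end{document}
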